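\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newcommand\Ga{\Gamma}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\K{\mathsf{K}}
\newcommand\OO{\mathcal{O}}
\newcommand\Cay{\mathrm{Cay}}
\newcommand\Haar{\mathrm{Haar}}
\newcommand\Aut{\mathrm{Aut}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{A characterization of two-walk-regular dihedrants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph is {\em $2$-walk-regular} if the number of walks of any given length between two vertices at distance at most $2$ depends only on their distance. All $2$-distance transitive graphs and all distance-regular graphs have this property. Huang, Feng, Zhou and Yin classified the $2$-distance transitive Cayley graphs on dihedral groups. We replace their symmetry hypothesis by $2$-walk-regularity. A connected Cayley graph on a dihedral group is shown to be $2$-walk-regular if and only if it is complete multipartite, or is the Haar graph of a cyclic relative difference set, of a Welch set, or of a Sidon set whose differences form a group of units. The theorem of Huang, Feng, Zhou and Yin follows as a corollary.
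\end{abstract}

\keywords{$2$-walk-regular, $2$-distance transitive, Cayley graph, dihedral group, relative difference set}
\maketitle

\section{Introduction}

Graphs are assumed to be finite, simple, undirected and connected. A graph is {\em $2$-distance transitive} if its automorphism group is transitive on the ordered pairs of vertices at distance $i$ for each $i\le2$. It is {\em $2$-arc transitive} if this group is transitive on the vertices and on the directed paths of length $2$. It is {\em $2$-walk-regular} if, for every $l$ and every $i\le 2$, the number of walks of length $l$ between two vertices at distance $i$ depends only on $l$ and $i$. The last notion does not refer to automorphisms, and it generalizes both $2$-distance transitivity and distance-regularity; see \cite{CDKP}. We write $\K_{m[b]}$ for the complete multipartite graph with $m$ parts of size $b\geq1$.

A {\em dihedrant} is a Cayley graph on a dihedral group. For $D\subseteq\ZZ_n$, the {\em Haar graph} $\Haar(n,D)$ is the bipartite graph on two copies of $\ZZ_n$ in which $i$ in the first copy is joined to the elements of $i+D$ in the second. It is a dihedrant of order $2n$. By the {\em differences} of $D$ we mean the elements $d-d'$ with $d\ne d'$ in $D$, counted with multiplicity.

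The $2$-arc transitive dihedrants were studied by Du, Malni\v c and Maru\v si\v c \cite{DMM}. Huang, Feng, Zhou and Yin \cite{HFZY} proved that every other $2$-distance transitive dihedrant is complete multipartite. Analogous classifications have since been obtained for generalized quaternion groups \cite{JLT} and semidihedral groups \cite{JLL}. On the combinatorial side, Miklavi\v c and Poto\v cnik \cite{MP} described the distance-regular dihedrants in terms of cyclic and dihedral difference sets; see also \cite{DJ}. Qiao, Du and Koolen \cite{QDK} showed that cyclic relative difference sets yield $2$-walk-regular dihedrants. Some of their examples are $2$-arc transitive graphs missing from \cite{DMM}, while others are not even arc transitive.

Our main result describes the whole class containing the graphs of \cite{HFZY}, \cite{MP} and \cite{QDK}.

\begin{theorem}\label{main}
Let $\Ga$ be a connected dihedrant of order $2n$ with $n\geq2$. Then $\Ga$ is $2$-walk-regular if and only if either $\Ga\cong\K_{m[b]}$ with $m\geq3$ and $mb=2n$, or $\Ga\cong\Haar(n,D)$, where $|D|=k\geq2$ and one of the following holds:
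\begin{enumerate}[\rm (1)]
\item $D$ is a relative difference set: for some proper subgroup $N$ of $\ZZ_n$, possibly trivial, the differences of $D$ avoid $N$ and cover each element outside $N$ the same number $\mu$ of times;
\item $n=p(p-1)$ for a prime $p\geq5$, and $D$ is the Welch set $\{(i,g^i)\mid i\in\ZZ_{p-1}\}$ in $\ZZ_{p-1}\times\ZZ_p$, where $g$ is a primitive root modulo $p$;
\item the $k(k-1)$ differences of $D$ are distinct and form a subgroup of $\ZZ_n^*$.
\end{enumerate}
In case {\rm(3)}, either $\Ga$ is a cycle, or $\Ga\cong\Haar(n,\{0,1,-w\})$ with $w^2+w+1=0$, or $n$ is squarefree and composite and $D$ maps injectively onto a difference set in $\ZZ_p$ for every prime $p\mid n$.
\end{theorem}

\begin{corollary}[{\cite[Theorem 1.1]{HFZY}}]\label{cor}
A $2$-distance transitive dihedrant is $2$-arc transitive, or is isomorphic to $\K_{m[b]}$ with $m\geq3$ and $b\geq2$.
\end{corollary}

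\noindent{\bf Remark.} (1) By Theorem~\ref{main}, the non-bipartite $2$-walk-regular dihedrants are exactly the graphs $\K_{m[b]}$ of even order with $m\geq3$. Those of girth $4$ are exactly the graphs in case (1) with $\mu\geq2$. As in \cite{MP}, we do not enumerate the difference sets that occur.

(2) We know no set as in case (3) with $k\geq4$, but we have not proved that none exists. For a fixed $k\geq4$ there are at most finitely many, since $n$ is squarefree and $p-1$ divides $k(k-1)$ for every prime $p\mid n$.

(3) The normal quotient method of \cite{HFZY} is not available here, so we work in the group ring. Our use of multipliers and of $p$th powers modulo $p$ goes back to Schur and Wielandt \cite{Wie}. The classification of finite simple groups is used only to deduce Corollary~\ref{cor}.

\section{Preliminaries}

We identify a subset of a group with the sum of its elements in the complex group ring. For an element $\xi$ of this ring, $\xi(g)$ is the coefficient of $g$. We put $\xi^{(u)}=\sum\xi(g)g^u$ and $\bar\xi=\xi^{(-1)}$, and for real coefficients $\la\xi,\eta\ra=\sum\xi(g)\eta(g)$. Inclusions between group ring elements refer to their supports. For a subgroup $N$, we call $\xi$ {\em $N$-invariant} if $g\xi=\xi$ for all $g\in N$, and we write $N^\#=N\setminus\{1\}$.

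Throughout, $C$ is a cyclic group of order $n$, $U=\Aut(C)=\ZZ_n^*$, and $z$ is the involution of $C$ when $n$ is even. For $u\in U$, let $\sigma_u$ be the automorphism $\zeta_n\mapsto\zeta_n^u$ of $\QQ(\zeta_n)$. Once a prime $p\mid n$ has been fixed, we write $C=C_p\times C'$ with $C_p$ the Sylow $p$-subgroup. We then put $U_p=\Aut(C_p)\le U$ and $\OO=\ZZ[\zeta_{|C'|}]$, and let $P=\la x\ra$ be the subgroup of order $p$. Fourier inversion on $C'$ preserves congruences modulo $p$.

\subsection{Group and number theoretical results}

The first result is a special case of Ma's lemma; see \cite{Pott}.

\begin{proposition}\label{ma}
If $Y\subseteq C$ and $\chi(Y)\equiv0\pmod p$ for every character $\chi$ of $C$ that is nontrivial on $P$, then $Y$ is $P$-invariant.
\end{proposition}

\begin{proposition}[\cite{Jon}]\label{jones}
Let $B$ be a $2$-transitive group of degree $m$ containing an $m$-cycle. Then $B$ is $3$-transitive, or $B=\mathrm{AGL}(1,m)$ with $m$ prime, or $B=\mathrm{PSL}(2,11)$ with $m=11$, or $\mathrm{PGL}(d,q)\le B\le\mathrm{P\Gamma L}(d,q)$ with $d\geq3$ and $m=(q^d-1)/(q-1)$.
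\end{proposition}

The next result classifies the circular Costas sequences.

\begin{proposition}[\cite{EGT,MPTW}]\label{costas}
Let $k\geq2$ and let $f:\ZZ_k\to\ZZ_{k+1}$ be injective. Suppose that $i\mapsto f(i+j)-f(i)$ is injective for every $j\ne0$. Then $k+1$ is a prime, and $f(i)=\alpha g^i+\beta$ for a primitive root $g$ and constants $\alpha\ne0$ and $\beta$.
\end{proposition}

For $e=1$, the inequality in the following lemma is due to Hanson and Petridis \cite{HP}, and the second assertion to Kalmynin \cite{Kal}. We also need $e=2$, so we give a proof. It follows their arguments, except in the treatment of $k=11$.

\begin{lemma}\label{hp}
Let $p$ be an odd prime, $e\in\{1,2\}$ and $d\mid p-1$, with $d<p-1$ if $e=1$. Let $A\subseteq\ZZ_{p^e}$ have size $k\geq2$, and suppose that $(a-a')^d=1$ for all distinct $a,a'\in A$. Then $k(k-1)\le d$. If equality holds and the differences of $A$ are distinct, then $k\le3$.
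\end{lemma}

\begin{proof}
Note that $d$ is even and $k\le d+1$. Put $f(y)=\prod_{a\in A}(y-a)$ and $c_a=1/f'(a)$. Then $\sum c_aa^j=h_{j-k+1}$, where $h_l$ is the complete symmetric function of $A$, and $h_l=0$ for $l<0$. Set
$$F(y)=\sum_{a}c_a(a-y)^{d+k-1}-1=\sum_{l=0}^d\binom{d+k-1}{k-1+l}h_l(-y)^{d-l}-1.$$
The leading coefficient $\binom{d+k-1}{k-1}$ is nonzero in $\ZZ_{p^e}$, because $d+k-1<ep$. For $a'\in A$ and $1\le j\le k-1$, we have $\sum_a c_a(a-a')^{d+j}=\sum_ac_a(a-a')^j$, which is $1$ if $j=k-1$ and $0$ otherwise. Hence $(y-a')^{k-1}$ divides $F$. These factors are comaximal, so $f^{k-1}$ divides $F$, and $k(k-1)\le d$.

Suppose that $d=k(k-1)$ and $k\geq4$. Then $F=\binom{d+k-1}{k-1}f^{k-1}$. Translate $A$ so that its sum is $0$, and let $m$ be least such that the power sum $s_m$ of $A$ is nonzero modulo $p$. Then $2\le m\le k$. Comparing coefficients of $y^{d-m}$ and using Newton's identities, we get
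$$\beta_m:=\frac{d(d-1)\cdots(d-m+1)}{k(k+1)\cdots(k+m-1)}\equiv(-1)^{m-1}(k-1)\pmod p.$$
Since $\beta_2+(k-1)=k^2(k-1)/(k+1)$ and $\beta_3-(k-1)=k^2(k-1)(k-3)/(k+2)$, we have $m\geq4$.

From now on we work modulo $p$. The preceding paragraph did not use distinctness of the differences, so it also applies to the set $\{0\}\cup\{1/(a-a')\mid a'\ne a\}$ for each $a\in A$. The elementary symmetric functions of this set are $e_l=f^{(l+1)}(a)/((l+1)!f'(a))$, and we obtain $e_l=\binom kl(e_1/k)^l$ for $l=2,3$. These two relations say that
$$W=k(k+1)ff''''-4k(k-2)f'f'''+3(k-1)(k-2)(f'')^2$$
and $W'$ vanish at $a$. As $\deg W\le2k-4$, we have $W=0$. The coefficient of $y^{2k-4-m}$ in $W$ is a nonzero multiple of $km(m^2-1)((k+1)m-6(k-1))$. Each of $k$, $m$, $m\pm1$ and $|(k+1)m-6(k-1)|$ is less than $p$. Hence $(k+1)m=6(k-1)$, and $(k,m)=(5,4)$ or $(11,5)$.

In the first case, the differences are all the $20$th roots of unity, so $0=\sum(a-a')^4=10s_4$, a contradiction. In the second case, $\beta_5\equiv10$ shows that $p$ divides
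$$109\cdot108\cdot107\cdot106-12\cdot13\cdot14\cdot15=2^4\cdot3^2\cdot11^2\cdot47\cdot163,$$
contrary to $p\equiv1\pmod{110}$.
\end{proof}

\begin{lemma}\label{line}
Let $q$ be a prime and $1\le d<q$. Consider at least $d+2$ points $(x_i,y_i)\in\ZZ_q^2$ with distinct $x_i$. If $(y_i-y_j)^d=(x_i-x_j)^d$ for all $i,j$, then the points are collinear.
\end{lemma}

\begin{proof}
Let $J$ be a set of $d+1$ indices. By the binomial theorem, the matrix $((x_i-x_j)^d)_{i,j\in J}$ is a product of two Vandermonde matrices and an invertible antidiagonal matrix. So the system $\sum_{i\in J}c_i(x_i-x_j)^d=1$, $j\in J$, has a unique solution, namely $c_i=\prod_{l\in J\setminus\{i\}}(x_i-x_l)^{-1}$. The same holds for the $y_i$. Thus the slopes $s_{il}=(y_i-y_l)/(x_i-x_l)$ satisfy $\prod_{l\in J\setminus\{i\}}s_{il}=1$. Exchanging one element of $J$ shows that $s_{il}$ does not depend on $l$.
\end{proof}

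\subsection{Graph theoretical results}

A non-complete graph of valency $k$ is {\em amply regular} if adjacent vertices have a constant number $\lambda$ of common neighbours, and vertices at distance $2$ have a constant number $\mu$ of them. Non-complete $2$-walk-regular graphs are amply regular.

\begin{proposition}[{\cite[Theorem 1.5.5]{BCN}}]\label{taylor}
An amply regular graph of diameter at least $3$ with $k=\lambda+\mu+1$ is a cycle or a Taylor graph. In particular, it is distance-regular.
\end{proposition}

\begin{proposition}[\cite{MP}]\label{drg}
A distance-regular dihedrant is a cycle, a complete or complete multipartite graph, or a bipartite graph of diameter $3$.
\end{proposition}

Let $G=C\cup C\tau$ be the dihedral group of order $2n$, and let $S_2$ be the set of vertices at distance $2$ from $1$ in $\Cay(G,S)$. There are $S^l(g)$ walks of length $l$ from $1$ to $g$. So the graph is $2$-walk-regular if and only if every polynomial in $S$ is constant on $S$ and constant on $S_2$. The Haar graph of $D\subseteq C$ is $\Cay(G,D\tau)$, and $(D\tau)^2=D\bar D$.

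\begin{lemma}\label{criterion}
$\Cay(G,D\tau)$ is $2$-walk-regular if and only if $D\bar D=k+\mu X$ for a subset $X$ of $C^\#$ such that every polynomial in $X$ is constant on $X$.
\end{lemma}

\begin{proof}
Necessity is clear, with $X=S_2$. Conversely, $S^{2j}=(k+\mu X)^j$ is constant on $X$ and vanishes on $S$. Also $S^{2j+1}$ vanishes on $X$, and its coefficient at $d\tau\in S$ is $\sum_{d'\in D}S^{2j}(d/d')$, which does not depend on $d$.
\end{proof}

\section{$2$-walk-regular Haar graphs}

We first determine the possible sets $X$ in Lemma~\ref{criterion}. The answer has the same shape as the description of arc transitive circulants by Kov\'acs \cite{Kov} and Li \cite{Li}, although no symmetry is assumed.

\begin{lemma}\label{circ}
Let $X=\bar X\subseteq C^\#$ generate $C$, and suppose that every polynomial in $X$ is constant on $X$. Then $C=C_0\times C_1$ and $X=X_0\times X_1$, where
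\begin{enumerate}[\rm (1)]
\item $X_0$ is an orbit on generators of $C_0$ of a group $H_0\le\Aut(C_0)$, and $U_p\not\le H_0$ for each prime $p$ dividing $|C_0|$;
\item $X_1=C_1\setminus(N_1\cup\dots\cup N_s)$ for $s\geq0$ proper subgroups $N_i$ of $C_1$ with pairwise coprime indices.
\end{enumerate}
\end{lemma}

\begin{proof}
An element $\xi$ is a polynomial in $X$ exactly when $\chi(\xi)$ is a function of $\chi(X)$, as $\chi$ ranges over the characters of $C$. So $C$ and all $X^{(u)}$ with $u\in U$ are polynomials in $X$, and $X^{(u)}$ is equal to or disjoint from $X$. Let $H=\{u\mid X^{(u)}=X\}$. Thus $u\in H$ as soon as $c,c^u\in X$ for some $c$. Fix a prime $p\mid n$, with $|C_p|=p^a$. Say that an element has {\em level} $j$ if its $p$-part has order $p^j$. Since $X$ generates $C$, it contains an element of level $a$.

\medskip\noindent{\bf Claim 1.} If $U_p\not\le H$, then all elements of $X$ have level $a$.

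Let $\omega$ be a nontrivial character of $U_p/(H\cap U_p)$, with conductor $p^f$ and Gauss sum $\gamma$. Put $\xi=\sum\omega(u)X^{(u)}$, where $u$ runs over this quotient. Then $\xi=\sum_j\Lambda_jY_j$, summed over the levels $j$ occurring in $X$. Here $\Lambda_j=\sum_{u\in\ZZ_{p^j}^*}\omega(u)y_j^u$ with $y_j$ of order $p^j$, and $Y_j$ is supported on $C'$ with coefficients that are zero or roots of unity. For a character $\psi$ of $C_p$, the value $\psi(\Lambda_j)$ vanishes unless $\psi(y_j)$ has order $p^f$, in which case it is $p^{j-f}\gamma$ times a value of $\omega$. Hence $\Lambda_i\Lambda_j=0$ for $i\ne j$, and for every positive multiple $l$ of the order of $\omega$,
$$\xi^{l+1}=\sum_j(p^{j-f}\gamma)^l\Lambda_jY_j^{l+1}.$$
Modulo a prime $\mathfrak p$ above $p$, the group ring of $C'$ is a product of finite fields. So we may choose $l$ with $Y_j^{l+1}\equiv Y_j$ for all $j$. The coefficient of $\xi^{l+1}$ at an element of $X$ of level $j$ then has the same $\mathfrak p$-adic valuation as $(p^{j-f}\gamma)^l$. As $\xi^{l+1}$ is constant on $X$, only one level occurs.

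\medskip\noindent{\bf Claim 2.} If $U_p\le H$ and $c\in X$, then $X$ contains every element of $cC_p$ whose level is at least that of $c$.

Let $P_i$ be the subgroup of order $p^i$, and let $Y_i$ be the set of $C'$-parts of the elements of $X$ of level $i$. Put $\Delta_i=Y_i-Y_{i+1}$, with $Y_{a+1}=0$. Then $X=\sum P_i\Delta_i$. If $\ker\chi\cap C_p=P_l$, then $\chi(X)=\sum_{i\le l}p^i\chi(\Delta_i)\in\OO$. Fix $j<a$, and let $g$ send each element of $\OO$ to a fixed representative of its class modulo $p^{j+1}$. Define a polynomial $\xi$ in $X$ by $\chi(\xi)=g(\chi(X))$. It has the form $\sum P_i\eta_i$, with $\eta_i$ supported on $C'$. Comparing consecutive values of $l$ gives $\eta_i=0$ for $i>j$, and $\eta_j\equiv\Delta_j\pmod p$. Thus $\xi$ vanishes at level $a$, and hence on $X$. Its coefficients at level $j$ are those of $\eta_j$. So $\Delta_j$ vanishes on $Y_j$, that is, $Y_j\subseteq Y_{j+1}$. This proves the claim.

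\medskip
Let $C_0$ be the product of the $C_p$ with $U_p\not\le H$, and let $C_1$ be its complement. The generators of $C$ lying in $X$ form one $H$-orbit. So the two claims give $X=X_0\times X_1$ with $X_0$ as in (1).

Put $X^\circ=\bigcup_{u\in U}X^{(u)}$ and $Y=C-X^\circ$. The powers of $Y$ are polynomials in $X$ fixed by $U$, so they are constant on $X^\circ$. By the claims, raising a level never leads out of $X^\circ$, so $Y$ is a union of subgroups. Let $W=\{y\in Y\mid yC_p\not\subseteq Y\}$. Its elements have level less than $a$, and $Y^l-W^l$ is $C_p$-invariant for every $l\geq1$. Given $c\in X^\circ$, take $c'\in cC_p$ of level $a$. Then $c'\in X^\circ$, whence $W^l(c)=W^l(c')=0$. Therefore $\la W\ra\subseteq Y$.

Now let $N$ be maximal among the subgroups contained in $Y$. If $p$ divides $|C:N|$, then a generator of $N$ lies in $W$, so $N=\la W\ra$. Thus these maximal subgroups have pairwise coprime indices. For $p$ dividing $|C_0|$, the subgroup of index $p$ is one of them. The remaining ones contain $C_0$ and give (2).
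\end{proof}

\begin{lemma}\label{haar}
Let $\Haar(n,D)$ be $2$-walk-regular. Then, up to an affine map of $\ZZ_n$, the set $D$ is as in {\rm(1)}, {\rm(2)} or {\rm(3)} of Theorem~$\ref{main}$. The last assertion of that theorem also holds.
\end{lemma}

\begin{proof}
If $k=2$, we may take $D=\{0,1\}$. So let $k\geq3$, and apply Lemmas~\ref{criterion} and~\ref{circ}. Put $n_i=|C_1:N_i|$ and $b=|C_1|/\prod n_i$. The set $D$ maps injectively to each $C_1/N_i$, so $n_i\geq k$. Moreover,
\begin{equation}\label{count}
k(k-1)=\mu\,b\,|H_0|\prod_{i=1}^s(n_i-1).
\end{equation}

\noindent{\bf Case 1.} $C_0=1$.

Here $s\geq1$, and $s=1$ gives (1). If $s\geq2$, then \eqref{count} forces $s=2$, $\mu=b=1$ and $\{n_1,n_2\}=\{k,k+1\}$. So $D$ is the graph of a function as in Proposition~\ref{costas}, and (2) holds.

\medskip\noindent{\bf Case 2.} $n_0=|C_0|>1$.

We may identify $C_0$ with $\ZZ_{n_0}$ so that $X_0=H_0$. For each prime $p\mid n_0$, the set $D$ maps injectively to $\ZZ_p$, so $p\geq k$. By \eqref{count}, the inequality $|H_0|\geq k(k-1)$ implies $\mu=1$ and $C_1=1$, and hence (3).

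Suppose that the image of $H_0$ in $\ZZ_p^*$ is proper, or that $p^2\mid n_0$ and the image in $\ZZ_{p^2}^*$ has order prime to $p$. Then Lemma~\ref{hp} gives (3), with $k=3$. So assume that neither happens for any $p$.

If $p^2\mid n_0$, then $H_0$ maps onto $\ZZ_{p^2}^*$. By \eqref{count}, $k=p$, and the image $E$ of $D$ in the group $M$ of order $p^2$ satisfies $E\bar E=p+M-P$ and $EP=M$. Modulo $p$ we have $E^p\equiv E^{(p)}=P$, so $M\equiv E^p\bar E\equiv E^{p-1}(M-P)\equiv0$, which is absurd. Thus $n_0$ is squarefree, and $H_0$ maps onto each $\ZZ_p^*$. In particular, $D$ is a difference set modulo each $p\mid n_0$, and $n_0$ is not prime by Lemma~\ref{circ}(1).

Take primes $p<q$ dividing $n_0$, and let $H'$ be the image of $H_0$ in $\ZZ_{pq}^*$. Then $|H'|=(p-1)d$, where $d$ is the order of the kernel of $H'\to\ZZ_p^*$, and $2\le d<q$. Each element of $H'$ occurs $\mu'=k(k-1)/|H'|$ times as a difference of $D$ modulo $pq$. Consider the $\mu'd$ pairs $(a_i,a_i')$ in $D$ with $a_i'-a_i\equiv1\pmod p$, and let $(x_i,y_i)$ be their residues modulo $q$. The differences $a'_i-a'_j$ and $a_i-a_j$ agree modulo $p$, so $(y_i-y_j)^d=(x_i-x_j)^d$. If $\mu'\geq2$, then by Lemma~\ref{line} the map $i\mapsto y_i-x_i$ is constant or injective. But it takes each of $d$ values $\mu'$ times. Hence $\mu'=1$, so $|H_0|\geq k(k-1)$ and (3) holds.

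\medskip
Finally, let $D$ be any set as in (3) with $k\geq3$. If it falls under Case~1, then $X=\ZZ_n^*$. Here $n$ is odd, so $s=1$, $\mu=1$ and $n=p^a$, with $k\le p$. By \eqref{count} we have $a\le2$, and the argument above with $E$ excludes $a=2$. Thus $D$ is a planar difference set modulo a prime, and it is already listed under (1). We count such sets under (1) only, as explained after the proof. Every other set as in (3) falls under Case~2, which gives the last assertion of the theorem when $k\geq4$.

If $k=3$, we may take $D=\{0,1,v\}$. Its differences are $\pm1,\pm w,\pm w^2$ with $w^3=1$, and we may assume $v=\pm w$. Then $1-v\pm w^2=0$. Unless this relation is $1+w+w^2=0$, multiplying by a power of $w$ turns it into $1=w+w^2$. That gives $w=w^2+1$ and $2w^2=0$, which is impossible. So $v=-w$ and $w^2+w+1=0$.
\end{proof}

\noindent{\bf Convention.} Cases (1) and (3) of Theorem~\ref{main} overlap in the planar difference sets modulo a prime, whose differences form all of $\ZZ_n^*$. These sets are counted under (1) only. The last assertion of Theorem~\ref{main} and Remark~(2) refer to the sets in (3) that are not in (1).

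\section{Proof of Theorem~\ref{main}}

Throughout this section, $\Ga=\Cay(G,S)$ is $2$-walk-regular and not complete. Write $S=R+T\tau$ and $S_2=R_2+T_2\tau$ with $R,T,R_2,T_2\subseteq C$, and set
$$r=|R|,\qquad t=|T|,\qquad L=\la R\ra,\qquad B=1+R+R_2.$$
By connectivity, $T\ne\emptyset$ and $C=\la R,T\bar T\ra$. The equation $S^2=k+\lambda S+\mu S_2$ reads
\begin{equation}\label{amply}
R^2+T\bar T=k+\lambda R+\mu R_2,\qquad RT=\lambda'T+\mu'T_2,
\end{equation}
where from now on $\lambda'=\lambda/2$ and $\mu'=\mu/2$. Since $\la R^2,T\bar T\ra=\la RT,RT\ra$,
\begin{equation}\label{energy}
\sum_{c\ne1}R^2(c)\,T\bar T(c)=t\bigl(\lambda'^2+\mu'(r-\lambda')-r\bigr).
\end{equation}

The eigenvalues of $\Ga$ are $\theta_\pm(\chi)=\chi(R)\pm|\chi(T)|$, where $\chi$ runs over the characters of $C$. For a polynomial $f$, the part of $f(S)$ supported on $C$ has character values $\frac12(f(\theta_+(\chi))+f(\theta_-(\chi)))$. For an eigenvalue $\theta$ of multiplicity $m_\theta$, let $\Psi_\theta$ be the sum of $\chi$ over the pairs $(\chi,\pm)$ with $\theta_\pm(\chi)=\theta$. The idempotent $E_\theta$ of $S$ restricts to $\Psi_\theta/2n$ on $C$. Evaluating $SE_\theta$ and $S_2E_\theta$ at $1$ gives
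\begin{equation}\label{cos}
\Psi_\theta=m_\theta\frac{\theta}{k}\ \text{ on }R,\qquad
\Psi_\theta=m_\theta\frac{\theta^2-\lambda\theta-k}{k(k-1-\lambda)}\ \text{ on }R_2.
\end{equation}

In Lemmas~\ref{basic}--\ref{orbit} we assume, aiming at a contradiction, that
\begin{equation*}
R\ne\emptyset\ \text{ and $\Ga$ is not distance-regular.}\tag{$*$}
\end{equation*}
Then $\Ga$ has diameter at least $3$, and $k\ne\lambda+\mu+1$ by Proposition~\ref{taylor}.

\begin{lemma}\label{basic}
\begin{enumerate}[\rm (1)]
\item $R_2$ and $T_2$ are nonempty, and $\lambda'$ and $\mu'$ are integers.
\item Let $Z=1+S+S_2$, or let $\lambda=0$ and $Z=1+S_2$. Then $gZ\ne Z$ for all $g\ne1$ in $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $R_2=\emptyset$, then $1+R$ is a subgroup containing $T\bar T$. So it equals $C$, and the diameter is at most $2$. If $T_2=\emptyset$, then $T$ is $L$-invariant and $\lambda=2r$. For $a\in R$ we get $t=T\bar T(a)\le2r<2|L|$. So $T$ is a single coset, $L=C=T$, and again the diameter is at most $2$. Integrality now follows from \eqref{amply}.

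(2) We have $Z^2(g)=|Z\cap gZ|$, and $Z^2$ is a polynomial in $S$. So if $gZ=Z$, then all of $S$ or all of $S_2$ stabilizes $Z$. For $Z=1+S+S_2$ this gives $Z=G$. For $Z=1+S_2$ it makes $Z$ a subgroup of index $2$, so that $\Ga$ is the incidence graph of a symmetric design. Both contradict $(*)$.
\end{proof}

By \eqref{cos}, all eigenvalues lie in $\QQ(\zeta_n)$. Define
$$H=\{u\in U\mid\sigma_u\theta=\theta\text{ for all }\theta\},\qquad
H_2=\{u\in U\mid\sigma_u\theta\in\{\theta,\lambda-\theta\}\text{ for all }\theta\}.$$
Then $-1\in H\le H_2$, and $u^2\in H$ for every $u\in H_2$.

\begin{lemma}\label{mult}
\begin{enumerate}[\rm (1)]
\item Let $u\in U$. If $c\in R$, then $c^u\in R$ if and only if $u\in H$. If $c\in R_2$, then $c^u\in R_2$ if and only if $u\in H_2$.
\item No element of $R$ has the same order as an element of $R_2$. In particular, if $B$ contains a subgroup of prime order, then $H_2=U$.
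\item Let $p$ be odd and $X\in\{R,R_2\}$ with $X\not\subseteq C'$. Then $cP\subseteq X$ for all $c\in X\cap C'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) As functions on $C$, both $R$ and $R_2$ are linear combinations of the $\Psi_\theta$. So $c^u$ lies in the same set as $c$ exactly when $\Psi_\theta(c^u)=\Psi_\theta(c)$ for all $\theta$. Now use $\Psi_\theta(c^u)=\sigma_u\Psi_\theta(c)$ and \eqref{cos}.

(2) The sum $\sum_\theta\Psi_\theta(c)^2/m_\theta$ equals $2n/k$ for $c\in R$ and $2n/|S_2|$ for $c\in R_2$. Its values at elements of the same order are Galois conjugate. But $k=|S_2|$ would mean $k=\lambda+\mu+1$. The last assertion follows from (1).

(3) Take a power $q$ of $p$ that is divisible by $|C_p|$ and is $1$ modulo $|C'|$. Let $\xi$ be $S$ or $S_2$, according as $X=R$ or $R_2$. Since $X$ is central and $q$ is odd, the part of $\xi^q$ on $C$ is congruent to $X^{(q)}$ modulo $p$. This vanishes outside $C'$, so it is $0$ modulo $p$ on $X$. Hence $p$ divides $X^{(q)}(c)=|X\cap cC_p|$. By (1), $U_p$ preserves $X$. Its orbits on $cC_p$ are $\{c\}$, $cP^\#$, and sets of size divisible by $p$. So $cP\subseteq X$.
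\end{proof}

\begin{lemma}\label{radical}
Neither $R$ nor $R+1$ is invariant under a nontrivial subgroup of $C$.
\end{lemma}

\begin{proof}
Suppose that $\hat R=R+\epsilon$ is $P$-invariant, where $\epsilon\in\{0,1\}$. Put $\hat r=r+\epsilon$, $\hat k=k+\epsilon$ and $\hat S=S+\epsilon$. Let $Z=Z_C+Z_T\tau$ be the support of $\hat S^2$. Then $P\subseteq Z$, so $H_2=U$. By Lemma~\ref{basic}(2), $Z$ is not $P$-invariant, whereas $Z_T$, the support of $\hat RT$, is. Hence neither $Z_C$ nor $T$ is $P$-invariant. As $2\hat RT=(\lambda+2\epsilon)T+\mu T_2$, this forces $\lambda+2\epsilon\in\{0,\mu\}$. Thus $\hat S^2=\hat k-\mu+\mu Z$.

The set $Z'=R_2+1-\epsilon$ is preserved by $U$ and contains $P$ or avoids it, and $Z_C-Z'$ is $P$-invariant. For $\chi$ nontrivial on $P$,
\begin{equation}\label{pos}
|\chi(T)|^2=\hat k-\mu+\mu\chi(Z').
\end{equation}
These values $\chi(Z')$ are integers with average $0$, and are not all $0$. So $\hat k\geq2\mu$.

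On $P^\#$ we have $T\bar T=\mu-\hat r\geq0$. Since $|Z_T|=2\hat rt/\mu$, the set $T$ meets at most $2\hat rt/(p\mu)$ cosets of $P$. By the Cauchy--Schwarz inequality, $t+(p-1)(\mu-\hat r)\geq pt\mu/(2\hat r)$. Together with $t\geq2\mu-\hat r$, this gives
$$0\geq(2\mu-\hat r)(p\mu-2\hat r)-2\hat r(p-1)(\mu-\hat r)=2p(\mu-\hat r)^2+(p-2)\mu\hat r.$$
Hence $p=2$, $\mu=\hat r$, $T\cap zT=\emptyset$, and $Z_T=a(1+z)T$ for every $a\in\hat R$.

Modulo $2$ we now have $Z^2\equiv Z'^{(2)}$. This vanishes on $T_2\tau$, so it is even on $R_2$. If $c\in R_2$ has odd order, then $c^2\in R_2$, and therefore $zc\in Z'$. The elements of $Z'$ of order divisible by $4$ form a $P$-invariant set. Thus $Z'-zF$ is $P$-invariant, where $F$ is the set of elements $c$ of odd order with $c\notin Z'$ and $zc\in Z'$. The set $F$ is nonempty, avoids $1$ and is preserved by $U$, so $|F|\geq2$. Equation \eqref{pos} becomes $|\chi(T)|^2=t-\mu\chi(F)$. Hence $t\geq\mu|F|\geq2\mu$.

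If $\hat r>2$, choose $a,a'\in\hat R$ with $c=a/a'\notin P$. Then $T\bar T(c)+T\bar T(zc)=t$, and so $2\mu\geq\hat S^2(c)+\hat S^2(zc)>t$, a contradiction. Therefore $\hat r=\mu=2$, and $R$ is $\{z\}$ or the pair of elements of order $4$. So $H=U$, and every $|\chi(T)|$ is an integer. The coefficient $Z^2(z)=|Z|-|F|$ also occurs on $C\tau$, where the coefficients of $Z^2$ are at most $2|Z_T|=4t$. Since $|Z|=(t^2+3t+4)/2$ and $|F|\le t/2$, we get $t\le5$. Then $F$ is the pair of elements of order $3$, so $t-4$ and $t+2$ are both squares. This is impossible modulo $4$.
\end{proof}

\begin{lemma}\label{parity}
Suppose that $R$ is a single $H$-orbit and $|L|$ is even. Then $\lambda=0$, $k$ is odd and $\mu'$ is even. Moreover, $R=zR'$, where $R'\subseteq R_2$ consists of elements of odd order and is closed under squaring.
\end{lemma}

\begin{proof}
By Lemma~\ref{radical}, $z\notin R$ and $R\cap zR=\emptyset$. So $r$ is even, and $R'=R^{(2)}$ is an $H$-orbit of size $r$ not containing $1$. Each element of $R$ generates $L$, so $R^2\subseteq1+R_2$.

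The group induced by $H$ on $L$ is regular on $R$. So each of its orbits $O\ne\{1\}$ satisfies $|O|R^2(c)=rn_O$ for $c\in O$, with $n_O$ an integer. This orbit contributes $rn_O(\mu-R^2(c))$ to the sum in \eqref{energy}. Now $R^2(c)$ is odd exactly on $R'$, and $n_{R'}$ is odd. Hence the sum is an odd multiple of $r$.

If $\lambda>0$, then $\lambda r=\la R,T\bar T\ra=\la RT,T\ra=\lambda't$. So $t=2r$, and the right side of \eqref{energy} is an even multiple of $r$. Thus $\lambda=0$, and $t(\mu'-1)$ is odd. Hence $k$ is odd and $\mu'$ is even. Modulo $2$, \eqref{amply} now gives $R^3\equiv R+RT\bar T\equiv R$, so $R^{(4)}\equiv R^{(2)}$. Therefore squaring permutes $R'$, and the remaining assertions follow.
\end{proof}

\begin{lemma}\label{unram}
Let $p$ be an odd prime dividing $|L|$ with $U_p\le H$. Put $R_0=\{c\in C'\setminus R\mid cP^\#\subseteq R\}$ and $r_0=|R_0|$. Then
$$p=3,\qquad\lambda=0,\qquad H_2=U,\qquad\mu\le2r_0,\qquad|R\setminus R_0P^\#|\le r_0\le7.$$
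\end{lemma}

\begin{proof}
By Lemma~\ref{mult}(3), $R+R_0$ is $P$-invariant. So $R_0\ne\emptyset,\{1\}$ by Lemma~\ref{radical}. Both $P$ and $R_0^2$ are contained in $R^2\subseteq B$, and hence $H_2=U$. For $\xi\in\ZZ C$ fixed by $U_p$, define $\partial\xi\in\ZZ C'$ by $\partial\xi(c)=\xi(c)-\xi(cx)$. This is the ring homomorphism induced by a faithful character of $C_p$. We have $\partial R=-R_0$, and so $R^2(x)=r-r_0$.

Suppose first that $R_2\subseteq C'$, so that $x\in R$. Let $R^*=R\setminus C'$. Given $a\in R^*$ and $a'\in R$, there is $y\in R^*\cap aP$ with $ya'\notin C'$, and then $ya'\in R^*$. So $R^*P$ has support $L$, and $L\setminus C'\subseteq R$. If $T$ meets two cosets of $C'$, then $T\bar T\subseteq L$ and $L=C$. In that case $R^2$ and $RT$ have support $C$, and $\Ga$ has diameter $2$. Otherwise \eqref{amply} gives $\lambda\le2|R\cap C'|<r-r_0=R^2(x)\le\lambda$. Both are impossible, so $R_2\not\subseteq C'$. By Lemma~\ref{mult}(3), $R_2+F$ is $P$-invariant for some $F\subseteq C'\setminus R_2$, and $\partial R_2=-F$.

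\medskip\noindent{\bf Case 1.} $\lambda>0$.

The part of $S^3$ on $C$ is $3kR+3\lambda R^2+3\mu RR_2-2R^3$. Its image under $\partial$ is
$$-3kR_0+3\lambda R_0^2+3\mu R_0F+2R_0^3.$$
Let $c\in B\cap C'$ with $c\ne1$. Then $c$ and $cx$ both lie in $R$ or both lie in $R_2$. So $c\notin R_0$, and the displayed element vanishes at $c$. It follows that $R_0^2(c)=0$. Hence $R_0^2\subseteq\{1\}$ and $R_0=\{z\}$.

Now $z\notin B$, so $R^2(zx)=R^2(z)=0$ and $T\cap zT=\emptyset$. Also $zx\in R$ and $x\in R_2$, whence $T\bar T(zx)=\lambda$ and $T\bar T(x)=\mu-r+1$. The $P$-invariant element $(R+z)T=zT+\lambda'T+\mu'T_2$ takes the value $\lambda'$ on $T$, values in $\{1,\mu'+1\}$ on $zT$, and values in $\{0,\mu'\}$ elsewhere. If $\lambda\ne\mu$, then $xT\subseteq T\cup zT$. This gives $t=\lambda+\mu-r+1$, contrary to $k\ne\lambda+\mu+1$. If $\lambda=\mu$, then $\lambda'=1$, because some coset of $P$ meets both $T$ and $zT$. Then $r\le3$ and $p\mid r+1$, so $R=zP^\#$, contrary to Lemma~\ref{parity}.

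\medskip\noindent{\bf Case 2.} $\lambda=0$.

Here $x\in R_2$, so $1\in F$. The element $(R+R_0)T=\mu'T_2+R_0T$ is $P$-invariant. If $\mu'>r_0$, it follows that $T_2$ is $P$-invariant, and hence so is $RT\bar T$. Applying $\partial$ gives $R_0(k-\mu F-R_0^2)=0$. Then $FR_0\subseteq R_0$, so $F\subseteq R_0^2\subseteq1+R_2$ and $F=\{1\}$. Thus $1+S_2$ is $P$-invariant, contrary to Lemma~\ref{basic}(2).

Therefore $r-r_0\le\mu\le2r_0$. As $r\geq(p-1)r_0$, we get $p=3$ and $2r_0\le r\le3r_0$. Evaluating \eqref{amply} at a character that is faithful on $C_p$ and trivial on $C'$ gives $r_0^2\le k-\mu\le t+r_0$. By \eqref{energy}, $t(\mu'-1)\le(r-1)(\mu-1)$. If $r_0\geq8$, then $\mu'\geq4$, so $t<7r/3\le7r_0$, a contradiction. Hence $r_0\le7$.
\end{proof}

For a prime $q$ dividing $|L|$, put $V_q=\{u\in U\mid u\equiv1\pmod{|L|/q}\}$. Call an element of $L$ {\em $q$-full} if its order is divisible by the $q$-part of $|L|$. The group $V_q$ fixes all elements of $L$ that are not $q$-full.

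\begin{lemma}\label{orbit}
$R$ is a single $H$-orbit. If $H_2=U$, then $|L|$ is even and its odd part is squarefree.
\end{lemma}

\begin{proof}
By Lemma~\ref{mult}(1), the first assertion says that all elements of $R$ have the same order. By Lemma~\ref{mult}(2), an element of $B$ having the order of an element of $R$ lies in $R$.

\medskip\noindent{\bf Case 1.} $H_2\ne U$.

Here $B$ contains no subgroup of prime order. By Lemma~\ref{unram}, each odd prime divisor of $|L|$ divides the order of every element of $R$. If $q^2$ divides $|L|$ and some element of $R$ is not $q$-full, then $V_q\le H$. So $R$ contains a coset of the subgroup of order $q$, and this subgroup lies in $B$, a contradiction. It remains to exclude the possibility that $|L|=2\nu$ with $\nu$ odd, and that both orders $\nu$ and $2\nu$ occur. In that event squaring permutes the elements of order $\nu$ in $R$, and $a^2\in R$ for $a\in R$ of order $2\nu$. Hence $za\in R$ and $z\in B$, a contradiction.

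\medskip\noindent{\bf Case 2.} $H_2=U$.

Now $H$ contains all squares. We proceed in four steps.

{\it Step 1. If $p$ is odd and $U_p\not\le H$, then the $p$-part of every element of $R$ has order $p$.}
These $p$-parts are nontrivial. The set $R_h$ of elements of $R$ of order divisible by $p^2$ is $P$-invariant, so $R_h\ne R$ by Lemma~\ref{radical}. Let $u\in U_p$ be a nonsquare, let $\Lambda=\sum_j(\frac jp)x^j$, and let $\gamma$ be the quadratic Gauss sum modulo $p$. Then
$$R-R^{(u)}=\Lambda Y+R_h-R_h^{(u)}$$
with $Y\in\ZZ C'$, and $\Lambda Y$ equals $1$ on $R\setminus R_h$. Every integer $\beta$ of $\QQ(\zeta_n)$ fixed by the squares of $U_p$ satisfies $\beta-\sigma_u\beta\in\gamma\OO$. Write $\theta-\sigma_u\theta=\gamma\alpha(\theta)$ and $\alpha_\pm=\alpha(\theta_\pm(\chi))$, so that $\chi(R-R^{(u)})=\gamma(\alpha_++\alpha_-)/2$. If $\chi$ is trivial on $P$, then $\chi(\Lambda)=0$ and $p$ divides $\chi(R_h)$, so $\alpha_++\alpha_-\in p\OO$. Otherwise $\chi(R_h)=0$ and $\chi(\Lambda)=\pm\gamma$.

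Choose representatives $g(\alpha)$ of the classes of $\OO$ modulo $p$ with $g(-\alpha)=-g(\alpha)$. Let $\phi$ be the part of $\sum_\theta\gamma g(\alpha(\theta))E_\theta$ on $C$. Then $\chi(\phi)=\gamma(g(\alpha_+)+g(\alpha_-))/2$, which vanishes if $\chi$ is trivial on $P$. For the other $\chi$, the ratio $\chi(\phi)/\chi(\Lambda)$ is congruent to $\chi(Y)$ modulo $p$. It depends only on $\chi|_{C'}$, because replacing $\chi$ by $\chi^v$ with $v\in U_p$ multiplies both terms by $(\frac vp)$. Hence $\phi=\Lambda Y'$, with $Y'$ supported on $C'$ and $Y'\equiv Y\pmod p$. So $\phi$ is nonzero on $R\setminus R_h$ and zero on $R_h$. As $\phi$ is constant on $R$, we have $R_h=\emptyset$.

Let $\nu$ be the product of the odd primes dividing $|L|$. Call the situation of Lemma~\ref{unram} {\em exceptional}. Outside it, and in particular when $\lambda>0$, Step 1 shows that the order of each element of $R$ has odd part $\nu$.

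{\it Step 2. All elements of $R$ have even order.}
If $a\in R$ has odd order, then $a^2\in R$. So $\lambda>0$, $a$ has order $\nu$, and $U_p\not\le H$ for all $p\mid\nu$. The image of $H$ in $\ZZ_\nu^*$ contains $2$, and it contains every unit that is a sum of two of its elements. Apply this to two squares in $U_p$. It follows that the average of any two nonzero squares modulo $p$ is a square or zero. By the Cauchy--Davenport theorem, $p-2\le(p+1)/2$. Thus $\nu\mid15$, and $\ZZ_\nu^*$ is generated by $2$ and $-1$. So $H=U$, a contradiction.

{\it Step 3. The elements of $R$ of order not divisible by $9$ have $2$-parts of the same order.}
Otherwise take two of them, $a$ and $a'$, where $a'$ has the larger $2$-part. By Lemma~\ref{mult}(3), we may assume that both orders have odd part $\nu$. Replacing $a$ by a suitable $a^{\pm v^2}$ with $v\in U$, we can arrange that $a''=aa'$ has the same order as $a'$. Indeed, the sign takes care of the prime $3$, and $v$ of the larger primes. Then $a''\in R$, so $\lambda>0$.

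For $u\ne1$ in $U_2$ we have $a^ua'=(a'')^{u'}$, where $u'\in U_2$ and $u'-1$ is divisible by a higher power of $2$ than $u-1$. If $u'\in H$, then $a^u\in B$, and so $u\in H$. By downward induction, $U_2\le H$. So the elements of $R$ of order divisible by $4$ form a nonempty $\la z\ra$-invariant set, and $z\in B$. If $z\in R$, then $H=U$, $\nu=1$, and $R+1$ is $\la z\ra$-invariant, contrary to Lemma~\ref{radical}. So $z\in R_2$. By the same lemma, $R$ has an element $b$ of order $2\nu$. Then $b^2\in R_2$, so Lemma~\ref{mult}(3) applies to $R_2$ at each prime dividing $\nu$. Starting from $z$, it yields an element of order $2\nu$ in $R_2$, a contradiction.

{\it Step 4. The exceptional situation.}
Steps 1--3 prove the lemma outside this situation. In it, let $2^i$ be the order found in Step 3. The elements of order $2^i\nu$ in $R$ form one $H$-orbit, which must be $R_0P^\#$. By Lemma~\ref{mult}(3), $R$ then has no element of order $2^i\nu/3$. So any $b\in R\setminus R_0P^\#$ has order divisible by $9$. Its $H$-orbit has size at most $r_0\le7$, and $H$ contains $U_3$ and $-1$. Hence this orbit consists of the six elements of order $18$. Then $H=U$, $\nu=3$ and $r_0=2^{i-1}$, contrary to $6\le r_0\le7$. Thus $R=R_0P^\#$.
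\end{proof}

\begin{lemma}\label{inner}
If $R\ne\emptyset$, then $\Ga$ is distance-regular.
\end{lemma}

\begin{proof}
Assume $(*)$, so that $R$ is one $H$-orbit. Put $R'=R$ if $|L|$ is odd, and take $R'$ as in Lemma~\ref{parity} otherwise. Then $R'$ is closed under squaring, and its elements have order $\nu>1$, the odd part of $|L|$. In particular, $r=2$ implies $\nu=3$ and $H=U$.

\medskip\noindent{\bf Case 1.} $H_2=U$.

By Lemmas~\ref{parity} and~\ref{orbit}, $\lambda=0$, $4\mid\mu$, and $\nu$ is squarefree. If $\nu=3$, then Lemma~\ref{unram} applies with $r_0=1$ and gives $\mu\le2$. So $\nu$ has a prime divisor $p\geq5$, and $U_p\not\le H$. As $H$ contains the squares of $U_p$, the support of $R^2$ meets $P^\#$. Hence $P^\#\subseteq R_2$.

Take $u\in U_p$ and an eigenvalue $\theta\ne0$ with $\sigma_u\theta=-\theta$. Then $p$ ramifies in $\QQ(\theta)$, so it divides the integer $\theta^2$. Suppose that $\theta=\theta_\pm(\chi)$ with $\chi$ trivial on $P$. The number $\rho=\chi(R)$ is fixed by $\sigma_u$. It is nonzero, because the primitive roots of unity of a squarefree order are linearly independent over $\QQ$. So $\sigma_u$ maps the eigenvalue $2\rho-\theta$ to $2\rho+\theta\ne\pm(2\rho-\theta)$, contrary to $u\in H_2$.

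Therefore $\Psi_\theta$ sums to $0$ over $P$, and \eqref{cos} gives $(k-\theta^2)(p-1)=k(k-1)$. This forces $k>\theta^2\geq p$, and then the left side is smaller than the right side, a contradiction.

\medskip\noindent{\bf Case 2.} $H_2\ne U$.

Suppose that a product $c\ne1$ of two elements of $R'$ is not $q$-full, where $q\mid\nu$. Then $c\in R_2$ and $V_q\le H_2$, so $H$ contains the squares of $V_q$. If $q^2\mid\nu$, then $R$ is invariant under the subgroup of order $q$, contrary to Lemma~\ref{radical}. So $q^2\nmid\nu$ and $U_q\le H_2$. If $q\geq5$, then $B$ contains an element of order $q$. Its stabilizer lies in $H_2$ and generates $U$ together with $U_q$, a contradiction. Thus every such product $c\ne1$ has order $\nu$, or has order $\nu/3$ with $9\nmid\nu$.

Suppose that $|L|$ is odd or that $H=H_2$. By Lemma~\ref{mult}, the products of order $\nu$ then lie in $R'$. If $3\nmid\nu$, then $1+R'$ is a subgroup, so $H=U$. If $3\mid\nu$, split $R'=R_++\bar R_+$ according to the image in the quotient of $L$ of order $3$. Then $R_+^2\subseteq\bar R_+$, so $R_+$ is a coset of a subgroup. This subgroup is trivial by Lemma~\ref{radical}, so $r=2$ and again $H=U$. We conclude that $|L|$ is even and $H\ne H_2$. In particular, $\lambda=0$ and $k$ is odd.

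Assume that $\nu$ is squarefree. Take $u\in H_2\setminus H$ and $\chi$ faithful on $L$, and put $\rho=\chi(R)$. The primitive $\nu$th roots of unity form an integral basis of $\ZZ[\zeta_\nu]$ with sum $\pm1$. In particular, $\sigma_u\rho\ne\pm\rho$. As $\sigma_u$ fixes or negates each of $\theta_\pm(\chi)$, we get $\sigma_u\rho=\pm|\chi(T)|$. By \eqref{amply}, $\rho^2+(\sigma_u\rho)^2\equiv1\pmod2$. Since $2$ is unramified in $\QQ(\zeta_\nu)$, this gives $\rho+\sigma_u\rho\equiv1\pmod2$. So $R'\cup R'^{(u)}\subseteq R_2$ contains all elements of order $\nu$, and $H_2=U$, a contradiction.

Hence $q^2\mid\nu$ for some prime $q$. Map $L$ onto $\ZZ_{q^2}$ so that some element of $R'$ goes to $1$. The quotients of distinct elements of $R'$ go into the image of $H_2$ in $\ZZ_{q^2}^*$; for quotients of order $\nu/3$, this uses Lemma~\ref{mult}(3) with $p=3$. So $R'$ maps injectively to $\ZZ_q$, and $r\mid q-1$. The image of $H_2$ is cyclic of order $d$ dividing $2r$, and therefore $d\mid q-1$. Lemma~\ref{hp} gives $r(r-1)\le2r$. As $r$ is even, $r=2$ and $\nu=3$, the final contradiction.
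\end{proof}

\begin{lemma}\label{crown}
If $R\ne\emptyset$, then $\Ga$ is a cycle, a complete multipartite graph, or $\K_{n,n}-n\K_2$.
\end{lemma}

\begin{proof}
Suppose not. By Lemma~\ref{inner} and Proposition~\ref{drg}, $\Ga$ is the incidence graph of a symmetric $(n,k,\mu)$-design with $k-\mu>1$. Each of $R$ and $T$ lies in a coset of the subgroup $M$ of index $2$ in $C$, and $T_2$ is such a coset. The eigenvalues other than $\pm k$ are $\pm v$, where $v^2=k-\mu$. One of them is $r-t$, so $v=|r-t|$ is an integer, at least $2$. For $\chi$ nontrivial on $M$ we have $\{|\chi(R)|,|\chi(T)|\}=\{0,v\}$. Neither $R$ nor $T$ is a full coset of $M$, since that would give $\mu=2\min\{r,t\}$ and $v^2=v$. So the complementary design satisfies the same conditions.

Translate $R$ into $M$, and let $p$ be a prime dividing $v$. If $p\nmid|M|$, then Fourier inversion shows that $R$ is constant modulo $p$ on $M$, which is false. So $p$ divides $|M|$, and $R$ is $P$-invariant by Proposition~\ref{ma}. Pass to $M/P$, replace $v$ by $v/p$, and repeat. We find that $R$ is the preimage of a $j$-subset of the quotient of order $m=|M|/v$, whose nontrivial character values have modulus at most $1$. Parseval's identity gives $j(m-j)\le m-1$. Passing to the complementary design if necessary, we may assume that $j=1$.

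Now $r=v$, $t=2v$ and $\mu=3v-v^2$. Hence $v=2$, $n=16$ and $|M|=8$. For faithful $\chi$ we have $\chi(R)=0$, so $|\chi(T)|=2$. As $2$ is totally ramified in $\QQ(\zeta_{16})$, it divides $\chi(T)$. Proposition~\ref{ma} then gives $\chi(T)=0$, a contradiction.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{main}.}
The graphs $\K_{m[b]}$ are distance-regular, and hence $2$-walk-regular. In cases (1)--(3) we have $D\bar D=k+\mu X$, where $\Cay(C,X)$ is arc transitive. Indeed, it is complete multipartite in (1), it is the direct product $\K_{p-1}\times\K_p$ in (2), and in (3) the group $X$ acts on it by multiplication. So Lemma~\ref{criterion} gives the sufficiency.

Conversely, let $\Ga$ be $2$-walk-regular. If it is complete, then it is $\K_{2n[1]}$. Otherwise apply Lemma~\ref{haar} if $R=\emptyset$, and Lemma~\ref{crown} if $R\ne\emptyset$. The cycle, $\K_{n,n}$ and $\K_{n,n}-n\K_2$ are the Haar graphs of $\{0,1\}$, $\ZZ_n$ and $\ZZ_n\setminus\{0\}$, respectively, so they are on the list. The last assertion, for the sets in (3) that are not in (1), is part of Lemma~\ref{haar}.\qed

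\medskip
\noindent{\bf Proof of Corollary~\ref{cor}.}
The group theoretical arguments here are adapted from \cite{HFZY}. Let $\Ga$ be a $2$-distance transitive dihedrant. If $\Ga$ is complete or has girth at least $5$, then it is $2$-arc transitive. So we may assume that $\Ga$ is as in Theorem~\ref{main}(1). Put $m=n/|N|$ and $A=\Aut(\Ga)$.

Two vertices on the same side lie in one $N$-orbit exactly when they are not at distance $2$. So $A$ permutes the $N$-orbits. The graph $\Ga$ covers the quotient $\Sigma$, which is the incidence graph of a symmetric $(m,k,\mu|N|)$-design, and the kernel of $A$ on $\Sigma$ is $N$. Thus $\Ga$ is $2$-arc transitive if $A/N$ is $2$-arc transitive on $\Sigma$. Let $A^+$ be the subgroup of $A/N$ preserving the sides. It is $2$-transitive on each side and contains an $m$-cycle.

If $k=m$, then a vertex stabilizer is transitive on the $m$ neighbours and on the $m-1$ vertices at distance $2$. As these numbers are coprime, it is transitive on the $2$-arcs from that vertex. So let $k<m$. Then $A^+$ is faithful on each side, and Proposition~\ref{jones} applies.

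Let $k=m-1$, so that $\Sigma=\K_{m,m}-m\K_2$. We are done if $N$ is trivial or $A^+$ is $3$-transitive. Otherwise $A^+\ne\mathrm{AGL}(1,m)$, because a vertex stabilizer has an orbit of length $|N|(m-1)$ on $\Ga$. So the group induced by $A$ on the $m$ deleted edges lies in $\mathrm{PSL}(2,11)$ or in $\mathrm{P\Gamma L}(d,q)$ with $d\geq3$, and it preserves a nontrivial symmetric design. But $\tau$ inverts the $m$-cycle, whereas $-1$ is never a multiplier of a nontrivial cyclic difference set (see \cite{Pott}). This is a contradiction.

Finally, let $k\le m-2$. The design is then not a $3$-design, and its point and block stabilizers are not conjugate. So $A^+$ is neither $3$-transitive nor $\mathrm{AGL}(1,m)$. Hence it contains $\mathrm{PSL}(d,q)$ acting on points and hyperplanes, or $\mathrm{PSL}(2,11)$ acting on the $(11,5,2)$-design. In both cases a block stabilizer is $2$-transitive on the block and on its complement. So $A/N$ is $2$-arc transitive on $\Sigma$.\qed

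\end{document}
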